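\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\uu}{\underline u}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The $m$-Laplace equation with a gradient term on manifolds: classification and a sharp criterion for rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<m<n$ and $q<m-1$. We study positive solutions of
\[
 -\Delta_m u=f(u)|Du|^q
\]
on a complete $n$-manifold with nonnegative Ricci curvature. If $f$ is at most of second critical growth in an averaged sense, a nonconstant solution exists only on $\mathbb R^n$, and it is an explicit bubble. For every nondecreasing $f$, and in fact for a larger class, we also give a necessary and sufficient condition for rigidity: all nonconstant solutions are radial solutions on $\mathbb R^n$ if and only if the Euclidean Neumann problem outside a ball never has a positive, radially decreasing solution. Nothing is assumed about the solution or the manifold at infinity.

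\medskip
\noindent\textbf{Keywords:} $m$-Laplace equation, gradient term, Ricci curvature, rigidity.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary 35B53; Secondary 35J92, 35B33, 53C21.
\end{abstract}

\section{Introduction}

In 1981, Gidas and Spruck \cite{GS} proved that $-\Delta u=u^p$ has no positive solution on a complete manifold with nonnegative Ricci curvature when $1\le p<\frac{n+2}{n-2}$. At the critical exponent, Caffarelli, Gidas and Spruck \cite{CGS} showed that the positive solutions in $\mathbb R^n$ are the standard bubbles. Li and Zhang \cite{LZ} treated $-\Delta u=f(u)$ in $\mathbb R^n$ when $s^{-(n+2)/(n-2)}f(s)$ is nonincreasing. For the same equation, Quittner and Souplet \cite{QS} replaced monotonicity by a strict weighted integral inequality in the subcritical range. The recent preprint \cite{SLD} gives a classification under a condition that admits the critical power.

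For the $m$-Laplacian, Zhang \cite{Zhang} classified the positive solutions of the critical equation in $\mathbb R^n$ for all $1<m<n$, allowing a nonincreasing coefficient between two positive constants. On manifolds with nonnegative Ricci curvature, one expects that a solution of the critical equation forces the manifold to be Euclidean. After partial results, including those of Ciraolo, Farina and Polvara \cite{CFP} and Sun and Wang \cite{SW}, this was proved for the pure power by He, Sun and Wang \cite{HSW}.

Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} found the threshold for radial entire solutions of $-\Delta u=u^p|Du|^q$. Its counterpart for the $m$-Laplacian is the second critical exponent
\begin{equation}\label{p}
 p=\frac{m-q}{n-m}\Bigl(n+\frac{q}{m-1-q}\Bigr)-1 .
\end{equation}
Dou, Shi, Wu and Zhu \cite{DSWZ} classified the solutions at this exponent for $m=2$ in some low-dimensional cases. For $0<q<m-1$, Wu, Yan and Zhu then proved in $\mathbb R^n$ the Liouville theorem below \eqref{p} in \cite{WYZ1} and the classification at \eqref{p} in \cite{WYZ2}.

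We consider
\begin{equation}\label{eq}
 -\Delta_m u=f(u)|Du|^q\qquad\text{on }M .
\end{equation}
Throughout, $(M^n,g)$ is a smooth, complete, connected manifold without boundary, $\Ric\ge0$, $1<m<n$, $q<m-1$, and $f:(0,\infty)\to(0,\infty)$ is continuous. A \emph{solution} is a function $u\in W^{1,m}_{\rm loc}\cap L^\infty_{\rm loc}$, positive almost everywhere, such that $f(u)|Du|^q\in L^1_{\rm loc}$ and \eqref{eq} holds in distributions. When $q<0$, we also require that $u\in C^1$ and $Du\ne0$ almost everywhere.

\begin{theorem}\label{main}
Let $p$ be given by \eqref{p}, write $f(s)=s^ph(s)$, and assume that
\begin{equation}\label{Q}
 h(s)\le\bar h(s):=\beta s^{-\beta}\int_0^st^{\beta-1}h(t)\,dt
 \quad\text{for all }s>0,\qquad \beta=\frac{p+1}{m-q},
\end{equation}
where $\bar h$ may be infinite. If \eqref{eq} has a nonconstant solution $u$, then $M$ is isometric to $\mathbb R^n$, $h$ equals a constant $h_0$ on the range of $u$, and
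\begin{equation}\label{bubble}
 u(x)=\left[\frac{h_0^{-1/(m-q)}C_{n,m,q}\,\lambda}{1+(\lambda|x-x_0|)^{(m-q)/(m-1-q)}}\right]^{\frac{(n-m)(m-1-q)}{(m-1)(m-q)}}
\end{equation}
for some $x_0\in\mathbb R^n$ and $\lambda>0$, where
$C_{n,m,q}^{m-q}=\bigl(n+\frac q{m-1-q}\bigr)\bigl(\frac{n-m}{m-1}\bigr)^{m-1-q}$.
\end{theorem}

Every nonincreasing $h$ satisfies \eqref{Q}. The case $M=\mathbb R^n$, $h=1$, $q>0$ is the main theorem of \cite{WYZ2}, and the case $h=1$, $q=0$ is the rigidity theorem of \cite{HSW}. Theorem \ref{main} also contains the classification in \cite{Zhang}, and it carries the Liouville theorem of \cite{WYZ1} for $q<m-1$ over to manifolds. For $m=2$ and $q=0$, \eqref{Q} is the endpoint of the condition in \cite{QS}; in view of \cite{SLD}, we claim no novelty for that case when $M=\mathbb R^n$. Local boundedness cannot be dropped for $q>0$, because a multiple of $|x|^{-b}$, with $b$ as in \eqref{notation}, solves the equation with $h=1$ in $W^{1,m}_{\rm loc}(\mathbb R^n)$.

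Condition \eqref{Q} is a sufficient one, and it is natural to ask exactly which nonlinearities force rigidity. The answer involves only the Euclidean radial equation
\begin{equation}\label{R}
 (m-1)\psi^{m-2-q}\psi'+\frac{n-1}{r}\psi^{m-1-q}=f(U),\qquad \psi=-U'>0 .
\end{equation}
We call a positive solution of \eqref{R} on a half-line $(r_0,\infty)$, $r_0\ge0$, a \emph{profile}.

\begin{theorem}\label{sharp}
Assume that there is $\theta\in(0,1]$ such that
\begin{equation}\label{D}
 f(t)\ge\theta f(s)\qquad\text{whenever }0<s\le t\le2s .
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] There is no profile with $r_0>0$ and $U'(r_0^+)=0$.
\item[(ii)] Whenever \eqref{eq} has a nonconstant solution $u$ on a complete $n$-manifold $M$ with $\Ric\ge0$, the manifold is isometric to $\mathbb R^n$ and $u$ is radially decreasing about a point.
\end{enumerate}
If (i) fails, then \eqref{eq} has a bounded nonconstant solution on a complete nonflat manifold with nonnegative sectional curvature.
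\end{theorem}

Condition \eqref{D} places no upper restriction on the growth of $f$. It holds for all nondecreasing functions and for all positive combinations of powers. For such $f$, the Liouville theorem follows once the ordinary differential equation has no profile with $U'(r_0^+)=0$ for any $r_0\ge0$. As far as we know, this is new even for $-\Delta u=f(u)$ in $\mathbb R^n$. We use \eqref{D} only for (i)$\Rightarrow$(ii), and we do not know whether it can be omitted there.

Both theorems are deduced from the following result.

\begin{theorem}\label{master}
Assume that there is $K>0$ such that every profile satisfies
\begin{equation}\label{K}
 rf(U(r))\le K|U'(r)|^{m-1-q}.
\end{equation}
If $u$ is a nonconstant solution of \eqref{eq}, then $M$ is isometric to $\mathbb R^n$ and $u=U(|x-x_0|)$ for a bounded profile $U$ on $(0,\infty)$.
\end{theorem}

\textbf{Scaling and notation:} Extending the notation of \cite{WYZ2}, we put
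\begin{equation}\label{notation}
 \tau=m-1-q,\quad k=\tau+1,\quad \gamma=\frac k\tau,\quad \kappa=\frac{n-m}{m-1},\quad b=\frac\kappa\gamma,\quad \alpha=k+\frac k\kappa .
\end{equation}
Then $p=\tau+k/b$, $\beta=1+1/b$ and $(m-1)(\kappa+1)=n-1$. We write
\[
 F(s)=\int_0^sf(t)\,dt,\qquad J(s)=\int_0^st^{-\alpha}f(t)\,dt,\qquad d_x=d(x,\cdot).
\]
Multiplying $u$ and $g$ by positive constants changes $f$ but preserves \eqref{K}. Unless otherwise indicated, $c$ and $C$ depend only on $n,m,q,K$.

\textbf{The structure of the proof:} For a profile $U$, the function $w=U^{-1}(u)$ serves as a distance function, and we compare $|Dw|$ with $1$. Gradient comparisons with model solutions go back to Modica \cite{Mod}, Kr\"oger \cite{Kro} and Bakry--Qian \cite{BQ}; see also \cite{Col,Sun}. Section \ref{s2} constructs a family of profiles $U_A\sim Ar^{-\kappa}$. In Section \ref{s3} we let $\cA(x)$ be the first parameter for which $|Dw|$ reaches $1$ at $x$, and prove that $\cA$ takes its minimum on the boundary. For the critical power, $\cA$ is a multiple of a negative power of the scalar function in \cite{WYZ2}.

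The plan of passing from a maximum principle across the critical set to a Harnack estimate comes from \cite{Zhang,WYZ2}; see also \cite{HSW}. We replace the first-contact analysis of those papers by Proposition \ref{component}: near a point where $|Dw|\le1$ is almost an equality, the sublevel sets of $w$ have bounded components. Section \ref{s4} iterates this fact to obtain a Harnack estimate, decay at infinity, and Theorem \ref{master}. Section \ref{s5} deduces Theorems \ref{main} and \ref{sharp}.

\section{Local estimates and radial solutions}\label{s2}

Until the end of Section \ref{s4}, $u$ is a nonconstant solution of \eqref{eq}.

\subsection{Regularity and estimates on balls}

We use the comparison and strong minimum principles for $m$-superharmonic functions \cite{HKM}, together with the following standard consequences of $\Ric\ge0$.
\begin{enumerate}
\item[(F1)] $\Delta d_x\le(n-1)/d_x$ in distributions. The ratio $r^{-n}|B_r(x)|$ is nonincreasing, and it is constant only if $M$ is isometric to $\mathbb R^n$ \cite{Pet}.
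\item[(F2)] On every ball $B$ of radius $r$, with $v_B=\fint_Bv$ \cite{HK},
\[
 \Bigl(\fint_B|v-v_B|^{\frac{nm}{n-m}}\Bigr)^{\frac{n-m}n}\le Cr^m\fint_B|Dv|^m .
\]
\item[(F3)] There is $\Lambda=\Lambda(n,m)\ge4$ such that, if $v\ge0$ is $m$-superharmonic in $B_{\Lambda r}$ and $0<\sigma<n/\kappa$, then $\fint_{B_{2r}}v^\sigma\le C_\sigma\inf_{B_r}v^\sigma$ \cite{KM}.
\item[(F4)] Let $\mathsf B$ be measurable and symmetric, with $C_0^{-1}\le\mathsf B\le C_0$. If $v\ge0$ belongs to $W^{1,2}_{\rm loc}(B_{1/4})$ and $\Div(\mathsf BDv)\le C_0(v+|Dv|)$, then $\fint_{B_{1/8}}v^\sigma\le C\inf_{B_{1/8}}v^\sigma$, where $\sigma>0$ and $C$ depend only on $n,C_0$ \cite{SC}.
\end{enumerate}

Since $u$ is $m$-superharmonic, it is locally bounded away from zero, so $f(u)$ is locally bounded. For $q\ge0$, Tolksdorf's theorem \cite{Tol} gives $u\in C^1$. For every $q$, difference quotients give $u\in W^{2,2}_{\rm loc}$ on $\{Du\ne0\}$. By the strong minimum principle, $u$ does not attain its infimum and $M$ is noncompact.

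\subsection{The minimum over balls}

Fix $x\in M$. We call $\uu(r)=\min_{\overline B_r(x)}u$ the \emph{envelope} about $x$. Let $r_0=\sup\{r\ge0:\uu(r)=u(x)\}$, which is finite.

\begin{lemma}\label{envelope}
The envelope is a concave function of $r^{-\kappa}$ and is strictly decreasing for $r>r_0$. Put $\psi_0=-\uu'$. For almost every $r>r_0$ there is a point $x_r$ with
\[
 d_x(x_r)=r,\qquad u(x_r)=\uu(r),\qquad |Du(x_r)|=\psi_0(r)>0,
\]
and
\begin{equation}\label{super}
 (m-1)\psi_0^{\tau-1}\psi_0'+\frac{n-1}r\psi_0^\tau\ge f(\uu).
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $a_1+a_2d_x^{-\kappa}$ is $m$-subharmonic away from $x$ when $a_2\ge0$. Comparison on annuli proves the concavity. For $r>r_0$, the strong minimum principle shows that $\uu(r)$ is attained only at points $x_r$ with $d_x(x_r)=r$. Hence $\uu$ is strictly decreasing there, and $\psi_0>0$ by concavity.

At almost every $r$, $\uu$ has a second-order Taylor polynomial. Subtract $\varepsilon(\,\cdot-r)^2$ from it and call the result $\phi$. We use Calabi's device. Let $x'$ lie at distance $\varepsilon$ from $x$ on a minimizing geodesic to $x_r$, and put $\tilde d=\varepsilon+d_{x'}\ge d_x$. Near $x_r$, the function $\tilde d$ is smooth and $u\ge\uu(d_x)\ge\phi(\tilde d)$, with equality at $x_r$. Thus $|Du(x_r)|=\psi_0(r)$. The right side of \eqref{eq} is continuous near $x_r$, so the comparison principle gives
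\[
 f(\uu)\psi_0^q\le-\Delta_m\bigl(\phi(\tilde d)\bigr)(x_r)\le(m-1)\psi_0^{m-2}(\psi_0'+2\varepsilon)+\frac{n-1}{r-\varepsilon}\psi_0^{m-1}.
\]
Let $\varepsilon\to0$.
\end{proof}

The concavity holds for every positive continuous $m$-superharmonic function on $M$. It implies that $r^\kappa\uu$ is nondecreasing on $(0,\infty)$. We always take $\psi_0$ right-continuous.

\begin{lemma}\label{basic}
Let $U$ be a profile or an envelope on $(r_0,\infty)$. Put
\[
 \psi=-U',\qquad \mu=\kappa^{-1}r^{\kappa+1}\psi,\qquad c_j=\frac{j\kappa^{-j}}{m-1}.
\]
Then $\mu$ and $r^\kappa U$ are nondecreasing, $\mu\le r^\kappa U$, and $U\to0$ at infinity. The functions $J$ and $F$ are finite, and, in distributions,
\begin{gather}
 (\mu^\tau)'\ge c_\tau r^{\tau(\kappa+1)}f(U),\qquad (\mu^k)'\ge c_kr^{\kappa\alpha}f(U)\psi,\label{mass}\\
 \Bigl(\frac{m-1}k\psi^k+F(U)\Bigr)'\ge-\frac{n-1}r\psi^k .\label{energy}
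\end{gather}
These are equalities for solutions of \eqref{R}. Moreover,
\begin{equation}\label{growth}
 F(U(r))\le C(n,m,q)\,U(r)^kr^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\mu$ is nondecreasing, by \eqref{R} or by concavity. The singular parts of the derivatives in \eqref{mass} and \eqref{energy} are therefore nonnegative, and their absolutely continuous parts are given by \eqref{R} or \eqref{super}. Also $U(r)\ge\int_r^\infty\psi\ge\mu(r)r^{-\kappa}$. This says that $r\psi\le\kappa U$, so $r^\kappa U$ is nondecreasing.

If $\inf U>0$, then \eqref{mass} gives $\psi\to\infty$, which is impossible. Next, $r^\kappa\ge\mu/U$ and \eqref{mass} give $-(\mu^{k-\alpha})'\ge cU^{-\alpha}f(U)\psi$. Thus $J$, and hence $F$, is finite. Finally, integrate \eqref{energy} over $(r,\infty)$ and use $\psi(t)\le\kappa U(r)/t$ to obtain \eqref{growth}.
\end{proof}

\subsection{A family of profiles}\label{s23}

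We often parametrize a solution of \eqref{R} by the level $s=U(r)$. With $\Psi(s)=\psi(r)$ and $e(s)=\frac{m-1}k\Psi(s)^k+F(s)$, the equation becomes
\begin{equation}\label{system}
 \frac{de}{ds}=\frac{(n-1)\Psi^\tau}{r},\qquad \frac{dr}{ds}=-\frac1\Psi .
\end{equation}
The right side is locally Lipschitz in $(e,r)$ while $\Psi,r>0$. Hence uniqueness and continuous dependence hold, although $f$ is only continuous. As $r$ increases, $\mu$ increases and $e$ decreases. So every solution continues to the right until it vanishes, or else it is a profile.

Suppose that solutions $U_j$ satisfy $U_j(r_j)=a$, $r_j\to0$ and $\psi_j(r_j)^\tau=O(r_j)$. By \eqref{mass}, $c(r-r_j)\le\psi_j^\tau\le Cr$ while $U_j\ge a/2$, with constants independent of $j$. A subsequence therefore converges to a solution with $U(0)=a$ and $\psi(0)=0$. We call such a solution \emph{regular}, and set $\Psi=0$ on $[a,\infty)$ for it.

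From here to the end of Section \ref{s4}, assume \eqref{K}. Going to the left along a profile, $U$ and $\psi$ stay locally bounded by Lemma \ref{basic}, and $\psi$ stays positive by \eqref{K}. Thus every profile extends to $(0,\infty)$. By \eqref{R} and \eqref{K},
\begin{equation}\label{K1}
 |r\psi'|\le K_1\psi,\qquad K_1=\frac{K+n-1}{m-1}.
\end{equation}
A bounded profile has $\mu(0^+)=0$, so it is regular by \eqref{mass}. For every profile, then, $\Psi$ is continuous and $e$ is increasing on $(0,\infty)$.

\begin{lemma}\label{family}
There are profiles $U_A$, $A>0$, with the following properties.
\begin{enumerate}
\item[(i)] Both $r^\kappa U_A$ and $\mu$ increase to $A$ as $r\to\infty$.
\item[(ii)] $(A,s)\mapsto\Psi_A(s)$ is lower semicontinuous, and continuous where it is positive.
\item[(iii)] $\Psi_A(s)/(\kappa A^{-1/\kappa}s^{1+1/\kappa})\to1$ as $A^{k/\kappa}J(s)\to0$.
\item[(iv)] If $\Psi_{A'}(s)>\Psi_A(s)$ for all $A'<A$, then $\Psi_{A'}>\Psi_A$ on $(0,s]$ for all $A'<A$.
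\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu^k=A^ky(s)$. Since $d(r^{-\kappa})/ds=1/\mu$, the second equality in \eqref{mass} leads to
\[
 y(s)=1-c_kA^{k/\kappa}\int_0^sf(t)\Bigl(\int_0^ty^{-1/k}\Bigr)^{-\alpha}dt .
\]
The right side is a contraction of $C([0,s_1];[\frac12,1])$ when $A^{k/\kappa}J(s_1)$ is small. Its fixed point depends continuously on $A$ and satisfies $y=1+O(A^{k/\kappa}J(s))$. It defines a profile through
\[
 r^{-\kappa}=A^{-1}\int_0^sy^{-1/k},\qquad \Psi_A=\kappa A^{-1/\kappa}y^{1/k}\Bigl(\int_0^sy^{-1/k}\Bigr)^{1+1/\kappa}.
\]
This proves (i) and (iii), and (ii) follows from continuous dependence in \eqref{system}.

For (iv), consider the set of $A'\in(0,A)$ such that $\Psi_{A'}>\Psi_A$ on $(0,s]$. By (ii) and (iii), it is open and contains all small $A'$. At a limit point $A'<A$ outside this set, the two graphs would be tangent at a level in $(0,s)$. Then $e$ and $de/ds$, hence also $r$, would agree there, and uniqueness would give $U_{A'}=U_A$. So the set is all of $(0,A)$.
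\end{proof}

\section{The scalar inequality and maximum principles}\label{s3}

\subsection{The transformation}

Given a solution $U$ of \eqref{R}, put
\[
 w=U^{-1}(u),\qquad z=|Dw|=\frac{|Du|}{\Psi(u)},\qquad V=\frac{f(U)}{\psi^\tau}.
\]
If $U$ is regular, set $w=0$ where $u\ge U(0)$. Since $(m-1)\psi'/\psi=V-(n-1)/r$, equation \eqref{eq} becomes
\begin{equation}\label{weq}
 \Delta_mw=\frac{n-1}wz^m+V(w)(z^q-z^m)\qquad\text{weakly on }\{w>0\}.
\end{equation}
For a profile we have $rV\le K$. Hence, on any open subset of $\{w>0\}$ where $z\le1+\eta$,
\begin{equation}\label{wsub}
 \Delta_mw\ge(n-1-kK\eta)\frac{z^m}w .
\end{equation}

\begin{lemma}\label{strong}
If $w(x)>0$, $z\le1$ near $x$, and $z(x)=1$, then $z\equiv1$ near $x$.

Moreover, let $U$ be a profile, $w(x)=\rho>0$ and $0\le\eta\le1$. Assume that $z(x)\ge1-\eta$ and that $z\le1+\eta$ on $B_{\rho/4}(x)\cap\{w\ge\rho/2\}$. Then
\begin{equation}\label{almost}
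 \fint_{B_{\rho/8}(x)}(1-z)_+^\sigma\le C\eta^\sigma
\end{equation}
for some $\sigma=\sigma(n,m,q,K)>0$.
\end{lemma}

\begin{proof}
On $\{z>0\}$, put
\[
 \nu=\frac{Dw}z,\quad H=\Div\nu,\quad H_1=\frac{n-1}{wz^\tau},\quad \mathsf B=\frac{I+(m-2)\nu\otimes\nu}{k|Du|^k},\quad Z=\psi(w)^k(1-z^k).
\]
Differentiating $Z$, and writing $\Delta_mw=z^{m-1}(H+(m-1)\partial_\nu\log z)$ in \eqref{weq}, we find
\begin{equation}\label{first}
 \frac{DZ}{k|Du|^k}=\frac{\psi'(w)}{\psi(w)}(z^{-\tau}-z)\nu-D\log z,\qquad H=H_1+\frac{(m-1)\partial_\nu Z}{k|Du|^k}.
\end{equation}
The vector $D_\nu\nu$ is the part of $D\log z$ orthogonal to $\nu$. Therefore
\[
 \mathsf BDZ=(H-H_1)\nu-D_\nu\nu .
\]
Let $\mathrm{II}$ be the restriction of $D^2w/z$ to $\nu^\perp$; its trace is $H$. The Ricci identity gives
\[
 \Div(H\nu-D_\nu\nu)=H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\le\frac{n-2}{n-1}H^2 .
\]
This holds in distributions, by approximating $w$ locally in $C^1\cap W^{2,2}$. Consequently,
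\begin{equation}\label{bochner}
 \Div(\mathsf BDZ)\le\frac{n-2}{n-1}H^2-H_1\Bigl(H-\frac zw-\tau\,\partial_\nu\log z\Bigr).
\end{equation}
The right side vanishes when $z=1$, $\partial_\nu\log z=0$ and $H=H_1=(n-1)/w$.

To prove \eqref{almost}, rescale so that $\rho=\psi(1)=1$. We may assume that $\eta$ is small. On $B_{1/4}(x)$ we have $\frac12\le w\le\frac32$, and $\psi^{\pm1}$ and $\psi'$ are bounded there by \eqref{K1}. Where $z>\frac14$, \eqref{first} and \eqref{bochner} give
\[
 \Div(\mathsf BDZ)\le C(|Z|+|DZ|+|DZ|^2).
\]
We have $Z\ge-C_1\eta$ and $Z(x)\le C_1\eta$. Thus $\tilde Z=Z+2C_1\eta\ge|Z|$. Choose $c_1>0$ so that $\tilde Z\le c_1$ implies $z\ge\frac12$. For large $C_2$, the function
\[
 v=1-\exp\bigl(-C_2\min\{\tilde Z,c_1\}\bigr)
\]
satisfies $\Div(\mathsf BDv)\le C(v+|Dv|)$. It is constant on $\{\tilde Z>c_1\}$, where we replace $\mathsf B$ by $I$. The inequality then holds in all of $B_{1/4}(x)$, with uniformly elliptic coefficients. Since $v(x)\le C\eta$ and $(1-z)_+\le Cv$, (F4) proves \eqref{almost}.

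The first assertion follows from the same argument with $\eta=0$ on a small ball.
\end{proof}

\subsection{A maximum principle across the critical set}

Consider the envelope about $x$. For $t>w(x)$, define $r(t)$ by $\uu(r(t))=U(t)$, and put
\[
 z(t)=\frac{\psi_0(r(t))}{\psi(t)},\qquad Z(t)=\psi(t)^k\bigl(1-z(t)^k\bigr).
\]
The function $r(t)$ is locally bi-Lipschitz, and $w\le t$ on $\overline B_{r(t)}(x)$. For almost every $t$, we have $r'(t)=1/z(t)$, and $z(t)$ is the value of $z$ at $x_{r(t)}$. Subtracting \eqref{energy} for $\uu$ from the corresponding equality for $U$ gives
\begin{equation}\label{deficit}
 Z'(t)\le k(\kappa+1)\psi(t)^k\Bigl(\frac{z(t)^\tau}{r(t)}-\frac1t\Bigr)\qquad\text{in distributions.}
\end{equation}

\begin{lemma}\label{critical}
Let $U$ be regular, $u(x)=U(0)$, and $z\le1$ on $B_R(x)\cap\{w>0\}$. Then $z(t)=1$ and $r(t)=t$ as long as $r(t)<R$.
\end{lemma}

\begin{proof}
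We have $w\le d_x$ in $B_R(x)$, so $r(t)\ge t$. By \eqref{deficit}, $Z$ is nonincreasing. Since $0\le Z\le\psi^k$ and $\psi(0)=0$, it vanishes. Thus $z(t)=1$, and \eqref{deficit} gives $r(t)\le t$.
\end{proof}

Define
\[
 \cA(x)=\min\{A>0:\Psi_A(u(x))\le|Du(x)|\},
\]
with $\cA(x)=\infty$ if the set is empty. By Lemma \ref{family}(ii) and (iii), the minimum exists, and $\cA$ is positive and lower semicontinuous.

\begin{proposition}\label{maximum}
If $\Omega$ is a bounded domain, then $\min_{\overline\Omega}\cA=\min_{\partial\Omega}\cA$.
\end{proposition}

\begin{proof}
Suppose that $A=\min_{\overline\Omega}\cA<\min_{\partial\Omega}\cA$, and take $U=U_A$. Letting $A'\uparrow A$ in $|Du|<\Psi_{A'}(u)$ gives $z\le1$ on $\overline\Omega\cap\{w>0\}$. On $\partial\Omega$ we have $w>0$ and $z<1$.

The set $\Sigma=\{x\in\overline\Omega:w>0,\ z=1\}$ is nonempty. Indeed, a minimum point of $\cA$ either belongs to $\Sigma$ or has $w=0$. In the latter case $\Omega$ contains a boundary point of $\{w>0\}$, and Lemma \ref{critical} produces points of $\Sigma$ near it.

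Now $\Sigma\subset\Omega$ is open by Lemma \ref{strong}, and $\Sigma\cap\{w\ge\varepsilon\}$ is compact for every $\varepsilon>0$. Hence $w$ has a local maximum at a point of $\Sigma$, where $|Dw|=1$. This is a contradiction.
\end{proof}

\subsection{Bounded components near almost equality}

In this subsection $U$ is a profile.

\begin{lemma}\label{count}
For $\vartheta\in(0,1]$ there is an integer $N=N(n,m,\vartheta)$ with the following property. Let $0<\rho\le R$, and assume that
\[
 \sup_{B_R(x)}w\ge\vartheta R,\qquad z\le1+\eta\quad\text{on }B_{\Lambda R}(x)\cap\{w>\rho\},
\]
where $\eta\ge0$ is small in terms of $n,m,q,K$ and $R/\rho$. Then $\{w\le2\rho\}\cap B_{R/2}(x)$ contains at most $N$ points whose mutual distances are at least $\rho$.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$, and put $\kappa'=\kappa-kK\eta/(m-1)$. By \eqref{wsub}, the function $v=\max\{w,1\}^{-\kappa'}$ is $m$-superharmonic in $B_{\Lambda R}$. It satisfies $|Dv|^{m-1}\le Cv^\sigma$ with $\sigma=(m-1)(1+1/\kappa')$. For small $\eta$ we have $\sigma\le(n-\frac12)/\kappa$ and $R^{\kappa-\kappa'}\le2$. So (F3) gives
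\[
 \fint_{B_{2R}}\bigl(|Dv|^{m-1}+v^\sigma\bigr)\le CR^{1-n},
\]
where, in this proof, $C=C(n,m,\vartheta)$. Test with $\varphi(1-v)$, where $\varphi$ is a cutoff between $B_R$ and $B_{2R}$. This gives $\fint_{B_R}|Dv|^m\le CR^{-n}$, and (F2) yields
\[
 \fint_{B_R}|v-v_{B_R}|^{\frac{nm}{n-m}}\le CR^{-n}.
\]
Since $v\le1$ and $\fint_{B_R}v^\sigma\le CR^{1-n}$, we have $v_{B_R}\le3^{-\kappa}/2$ for large $R$. Therefore
\[
 |\{w\le3\}\cap B_R|\le CR^{-n}|B_R|.
\]
This is also true, trivially, for bounded $R$. The balls of radius $\frac12$ about the given points are disjoint and lie in $\{w\le3\}\cap B_R$. By (F1), each has volume at least $(4R)^{-n}|B_R|$.
\end{proof}

\begin{proposition}\label{component}
There are $L\ge4$ and $\eta\in(0,\frac14)$, depending only on $n,m,q,K$, with the following property. If
\[
 w(x)=\rho>0,\qquad z(x)\ge1-\eta,\qquad z\le1+\eta\quad\text{on }B_{L\rho}(x)\cap\{w\ge\rho/2\},
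\]
then the component of $\{w<2\rho\}$ containing $x$ lies in $B_{L\rho}(x)$.
\end{proposition}

\begin{proof}
\step{One step.} There is $c_*=c_*(n,m)>0$ such that, if $y$ satisfies the assumptions of \eqref{almost} with a small parameter $\eta'$, then some point $y'$ satisfies
\begin{equation}\label{onestep}
 d(y,y')\le\tfrac18w(y),\qquad (1+c_*)w(y)\le w(y')\le2w(y),\qquad z(y')\ge1-C\eta'.
\end{equation}
To see this, rescale so that $w(y)=1$. Let $\omega=\sup_{B_{1/16}(y)}w-1\in(0,\frac18]$ and $r=1/(16\Lambda)$. By \eqref{wsub}, $v=1+\omega-w$ is nonnegative and $m$-superharmonic in $B_{1/16}(y)$. By (F3) and \eqref{almost}, the set $\{v<C_1\omega,\ z\ge\frac12\}$ fills at least half of $B_r(y)$, for some $C_1=C_1(n,m)$. Test with $\varphi(C_1\omega-v)_+$, where $\varphi$ is a cutoff between $B_r(y)$ and $B_{2r}(y)$. We obtain
\[
 2^{-m-1}|B_r(y)|\le\int_{\{v<C_1\omega\}}\varphi z^m\le C_1\omega\int z^{m-1}|D\varphi|\le C(n,m)\,\omega|B_r(y)|.
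\]
Thus $\omega\ge2c_*$. Hence $w\ge1+c_*$ on a ball of radius $c_*/2$ inside $B_{1/8}(y)$. By \eqref{almost} and (F1), this ball contains a point with $z\ge1-C\eta'$.

\step{Iteration.} Let $N$ be given by Lemma \ref{count} for $\vartheta=c_*$. Put $R=2(N+2)\rho$ and $L=2\Lambda(N+2)$. Starting from $x$, apply \eqref{onestep} until $w\ge c_*R$. The number of steps is bounded, so this is possible for small $\eta$. Each step has length at most $1/(8c_*)$ times the increase of $w$, so the points stay within distance $R/4$ of $x$. Thus $\sup_{B_R(x)}w\ge c_*R$, and Lemma \ref{count} applies.

A connected subset of $\{w<2\rho\}$ that contains $x$ and leaves $B_{R/2}(x)$ would contain points at distances $0,\rho,\dots,N\rho$ from $x$. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{master}}\label{s4}

\subsection{A Harnack estimate}

The point selection below is a variant of Ekeland's principle and of the doubling lemma of \cite{PQS}. It is applied to a functional that controls all levels at once.

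\begin{proposition}\label{harnack}
For every $x_*\in M$ and $R>0$,
\[
 R^\kappa\min_{\overline B_R(x_*)}u\le C\cA(x_*).
\]
\end{proposition}

\begin{proof}
Take $L$ and $\eta$ from Proposition \ref{component}; we may assume that $\eta<1/(2K_1)$. We shall choose a small $\delta\le\min\{\eta,1/(4L)\}$, and then a much smaller $\varepsilon$. Suppose that $A_0=\cA(x_*)$ is finite, and put
\[
 s_0=\min_{\overline B_R(x_*)}u,\qquad \ell=(A_0/s_0)^{1/\kappa},\qquad G(s)=A_0^{-1/\kappa}s^{1+1/\kappa}.
\]
It suffices to derive a contradiction from $\ell\le\varepsilon^2R$.

\step{Selection of a point.} Define
\[
 \widehat\Psi_A=\inf_{A'<A}\Psi_{A'},\qquad \cT(A)=\int_{s_0}^\infty\frac{ds}{G(s)+\widehat\Psi_A(s)}\le\kappa\ell .
\]
The integrand is measurable because $\frac{m-1}k\widehat\Psi_A^k+F$ is monotone. The function $\cT$ is nondecreasing and left-continuous. Hence $\cT(\cA(x))+\varepsilon d(x,x_*)$ attains its minimum over the compact set $\overline B_R(x_*)\cap\{\cA\le A_0\}$ at some point $x_0$. Comparison with $x_*$ gives $d(x_0,x_*)\le\kappa\varepsilon R\le R/2$. With $B=B_{R/2}(x_0)$, it follows that
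\begin{equation}\label{ekeland}
 \cT(\cA(x_0))-\cT(\cA(y))\le\varepsilon d(y,x_0)\qquad\text{if }y\in B\text{ and }\cA(y)\le A_0 .
\end{equation}

From now on $U=U_{\cA(x_0)}$. Since $U\le A_0r^{-\kappa}$, we have $w\le\ell$ on $B$. Put $t_0=w(x_0)$ and
\[
 t_1=\inf\{t>t_0:\psi\ge\delta G(U)\text{ on }[t,\infty)\}.
\]
This number is finite for $\delta<\kappa$, by Lemma \ref{family}(iii). It is positive, because $t_0=0$ is possible only when $U$ is regular.

\step{An upper bound for $z$.} We claim that
\begin{equation}\label{upper}
 z(y)\le1+\delta\qquad\text{if }y\in B,\quad w(y)\ge\delta t_1/2,\quad d(y,x_0)\le w(y)/\delta .
\end{equation}
Let $t=w(y)$, and suppose that $z(y)>1+\delta$. Every $A'<\cA(y)$ satisfies $\Psi_{A'}(u(y))>(1+\delta)\psi(t)$. Its energy $e_{A'}$ is increasing in $s$. By \eqref{energy} and \eqref{K1}, the energy of $U$ changes by at most $C\epsilon\,\psi(t)^k$ on $[(1-\epsilon)t,t]$ when $\epsilon\le\frac12$. Hence there is $c_\delta\in(0,\frac12)$ such that
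\[
 \widehat\Psi_{\cA(y)}\ge(1+c_\delta)\Psi\ge\Psi\ge\widehat\Psi_{\cA(x_0)}\qquad\text{on }I=U\bigl([(1-c_\delta)t,t]\bigr).
\]
In particular $\cA(y)<\cA(x_0)$. The definition of $t_1$, \eqref{K1} and $r\psi\le\kappa U$ show that $G\le C_\delta\Psi$ on $I$. Therefore
\[
 \cT(\cA(x_0))-\cT(\cA(y))\ge c'_\delta\int_I\frac{ds}\Psi=c'_\delta c_\delta\,t .
\]
For small $\varepsilon$ this contradicts \eqref{ekeland}, and \eqref{upper} follows.

\step{A starting point.} Let $\Omega_\rho$ be the component of $\{w<\rho\}$ containing $x_0$. Call $\rho\ge\delta t_1$ \emph{admissible} if there is $y\in B\cap\Omega_{2\rho}$ with
\[
 w(y)=\rho,\qquad z(y)\ge1-\eta,\qquad d(y,x_0)\le L\rho .
\]
If $t_0\ge\delta t_1$, then $t_0$ is admissible, with $y=x_0$. Suppose instead that $t_0<\delta t_1$. We shall find an admissible value from the envelope about $x_0$.

In this case $\psi(t_1)=\delta G_1$, where $G_1=G(U(t_1))$. The profile falls to half of $U(t_1)$ before the radius $(2A_0/U(t_1))^{1/\kappa}$. So $\psi\ge2c_0G_1$ somewhere beyond $t_1$, with $c_0=2^{-2-1/\kappa}$. Take $\delta<c_0$, and let $t_2>t_1$ be the first radius with $\psi=c_0G_1$. The energy decreases with the radius, so
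\[
 F(U(t_2))\ge cG_1^k\ge cG(U(t_2))^k .
\]
By \eqref{growth} for the envelope, $r^\kappa\uu(r)\le CA_0$ at $r=r(t_2)$. This quantity is nondecreasing in $r$, and it is at least $A_0(R/2\ell)^\kappa$ at $r=R/2$. Hence $r(t_2)<R/2$ for small $\varepsilon$. Then $\uu(r(t_2))\ge s_0$, and so
\begin{equation}\label{near}
 r(t_2)\le C\ell .
\end{equation}

On $[\delta t_1,t_2]$, \eqref{upper} gives $r'(t)\ge1-\delta$ for almost every $t$ with $r(t)\le t$. Therefore
\[
 r(t)\ge(1-\delta)(t-\delta t_1)\ge(1-2\delta)t\qquad\text{on }[t_1,t_2].
\]
On $[t_1,t_2]$, the right side of \eqref{deficit} is thus nonpositive where $z^\tau\le1-2\delta$. Since $\psi\le\psi(t_2)$ on this interval, it is nonpositive wherever $Z\ge C\delta\psi(t_2)^k$. Also $Z(t_1)\le(\delta G_1)^k\le C\delta\psi(t_2)^k$, and $Z$ has no upward jumps. Hence $Y=1-z^k=Z/\psi^k$ satisfies $Y(t_2)\le C\delta$. We fix $\delta$ so that $C\delta\le\eta/2$.

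Let $t_3\in[t_2,\infty]$ be the first $t\ge t_2$ with $r(t)\le3t$. By \eqref{deficit} and \eqref{K1},
\[
 tY'\le k(\kappa+1)\Bigl(\frac{tz^\tau}{r(t)}-1\Bigr)+kK_1|Y| .
\]
On $[t_2,t_3)$ the right side is negative wherever $0\le Y\le\eta$. So $Y\le\eta/2$ and $r'\le2$ there. It follows that $t_3<\infty$ and $r(t_3)\le3r(t_2)$. By right-continuity and \eqref{near}, almost every $t$ slightly larger than $t_3$ is admissible, with $y=x_{r(t)}$.

\step{Propagation.} Let $\rho$ be admissible, with corresponding point $y$. Then $\rho\le\ell$, so $B_{L\rho}(y)\subset\overline B_{2L\rho}(x_0)\subset B$ for small $\varepsilon$. By \eqref{upper}, Proposition \ref{component} applies at $y$, and $\Omega_{2\rho}\subset B_{2L\rho}(x_0)$.

Proposition \ref{maximum} gives $y'\in\partial\Omega_{2\rho}$ with $\cA(y')\le\cA(x_0)$. Here $w(y')=2\rho$ and $u(y')<u(x_0)$. By the definition of $\cA(x_0)$, Lemma \ref{family}(iv) applies with $A=\cA(x_0)$ and $s=u(x_0)$. Thus
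\[
 |Du(y')|\ge\Psi_{\cA(y')}(u(y'))\ge\Psi(u(y')),
\]
that is, $z(y')\ge1$. So $2\rho$ is admissible. Since admissible values are at most $\ell$, this is the desired contradiction.
\end{proof}

\subsection{Decay at infinity}

\begin{proposition}\label{decay}
Both $u$ and $|Du|$ tend to zero at infinity.
\end{proposition}

\begin{proof}
Let $\uu$ be the envelope about a fixed point $o$, and let $A_*=\lim_{r\to\infty}r^\kappa\uu(r)\in(0,\infty]$. Proposition \ref{harnack} gives $\inf_M\cA\ge A_*/C>0$. For every $A<\inf_M\cA$, the function $w_A=U_A^{-1}(u)$ is positive and satisfies $|Dw_A|\le1$ on $M$. We claim that there is $\vartheta>0$ such that, for every large $R$,
\begin{equation}\label{linear}
 \sup_{B_R(o)}w_A\ge\vartheta R\qquad\text{for some }A<\inf_M\cA .
\end{equation}
If $A_*<\infty$, any fixed $A$ works, by Lemma \ref{family}(i).

Let $A_*=\infty$, so that all $A$ are allowed. Suppose that $t_*=\sup_{B_R(o)}w_A\le R/2$. By \eqref{wsub}, $w_A^{-\kappa}$ is $m$-superharmonic on $M$. By the observation after Lemma \ref{envelope}, $r(t)/t$ is nondecreasing. Hence $z(t)\le t/r(t)\le\frac12$ for $t\ge t_*$. Let $\mu_0$ and $\mu$ be the functions of Lemma \ref{basic} for $\uu$ and $U_A$, and put
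\[
 y=\Bigl(\frac{r(t)}t\Bigr)^\kappa,\qquad \zeta=\frac{\mu_0(r(t))}{\mu(t)}=\Bigl(\frac{r(t)}t\Bigr)^{\kappa+1}z(t)\le y .
\]
Since $y^k=y^\alpha(t/r(t))^k\le y^\alpha/2$, \eqref{mass} gives
\[
 (\zeta^k)'\ge(y^\alpha-\zeta^k)(\log\mu^k)'\ge\tfrac12\max\{1,\zeta\}^\alpha(\log\mu^k)' .
\]
As $\alpha>k$, integration over $(t_*,\infty)$ shows that $\log(A/\mu(t_*))\le C$. Thus $A\le C\mu(t_*)\le CR^\kappa\uu(R)$. Every larger $A$ therefore satisfies \eqref{linear} with $\vartheta=\frac12$.

Now fix $s>0$. By \eqref{growth}, $\{u\ge s\}\subset\{w_A\le\rho\}$, where $\rho=CsF(s)^{-1/k}$ does not depend on $A$. Apply Lemma \ref{count} with $\eta=0$ and let $R\to\infty$. The set $\{u\ge s\}$ contains only boundedly many points at mutual distances at least $\rho$, so it is bounded. Hence $u\to0$. Finally, $|Du|\le\Psi_A(u)\to0$ for a fixed $A<\inf_M\cA$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{master}]
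By Proposition \ref{decay}, $u$ attains its maximum $a$ at some point $x_0$.

\step{A sharp gradient bound.} Consider the connected set of pairs $(r_1,\psi_1)$ of positive numbers with $K\psi_1^\tau<r_1f(a)$. By \eqref{K}, the solution of \eqref{R} with $U(r_1)=a$ and $\psi(r_1)=\psi_1$ is not a profile. It therefore vanishes at a finite radius. Its function $\Psi$ is positive on $[0,a]$ and depends continuously on $(r_1,\psi_1)$.

Consider the pairs for which $|Du|<\Psi(u)$ on $M$. They form an open set, since $|Du|\to0$ at infinity. This set is nonempty: take $\psi_1$ large and then $r_1$ large in \eqref{system}. It is also closed. Indeed, if $z\le1$ on $M$, then $\{z=1\}$ is open and closed by Lemma \ref{strong}, and it does not contain $x_0$. So the inequality holds for all pairs.

Letting $r_1\to0$ as in Section \ref{s23}, we obtain a regular solution $U$ with $U(0)=a$ and $z\le1$ on $\{w>0\}$.

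\step{The equality case.} We have $w\le d_{x_0}$, and by Lemma \ref{critical} equality holds at some point other than $x_0$. At any such point $z=1$, as one sees along a minimizing geodesic from $x_0$. By Lemma \ref{strong}, $z\equiv1$ near that point. There, \eqref{weq} and (F1) give
\[
 \Delta w=\frac{n-1}w\ge\frac{n-1}{d_{x_0}}\ge\Delta d_{x_0}.
\]
By the strong minimum principle, $w=d_{x_0}$ nearby. Since $M\setminus\{x_0\}$ is connected, $w=d_{x_0}$ on $M$, and $\Delta d_{x_0}=(n-1)/d_{x_0}$. Testing with functions of $d_{x_0}$ shows that $r^{-n}|B_r(x_0)|$ is constant. By (F1), $M$ is isometric to $\mathbb R^n$, and $u=U(|x-x_0|)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{s5}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, $J$ is finite. Hence
\[
 \bar h(s)=\beta s^{-\beta}\int_0^st^{1-\alpha}f(t)\,dt
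\]
is finite, and $s\bar h'=\beta(h-\bar h)\le0$.

\step{A monotone quantity of Pohozaev type.} Let $U$ be a profile, and put
\[
 X=\frac{r\psi}U\in(0,\kappa),\qquad \xi=r^bU,\qquad \Theta=(m-1)X^\tau(\kappa-X).
\]
Below, $h$ and $\bar h$ are evaluated at $U(r)$, and primes denote derivatives in $r$. From \eqref{R},
\begin{equation}\label{fowler}
 (m-1)X^{\tau-1}rX'=h\xi^{k/b}-\Theta,\qquad r\xi'=(b-X)\xi,\qquad r\bar h'=\beta X(\bar h-h).
\end{equation}
In particular, $r\Theta'=k(b-X)(h\xi^{k/b}-\Theta)$. Therefore
\[
 \mathcal P=\xi^k\bigl(\Theta-\beta^{-1}\bar h\xi^{k/b}\bigr)\qquad\text{satisfies}\qquad r\mathcal P'=\tau(\kappa-X)\xi^{k\beta}(h-\bar h)\le0 .
\]

\step{The sign of $\mathcal P$.} By \eqref{growth} and the monotonicity of $r^\kappa U$, we have $F(t)\le Ct^\alpha(r^\kappa U(r))^{-k/\kappa}$ for $t\le U(r)$. Integrating by parts in the formula for $\bar h$, we get $\bar h\xi^{k/b}\le C$.

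Suppose that $\mathcal P$ is negative somewhere. For large $r$ it is then below a negative constant, so $\xi$ is bounded away from zero. As $\bar h$ is positive and nondecreasing in $r$, the bound on $\bar h\xi^{k/b}$ shows that $\xi$ and $\bar h$ are bounded. Using $\Theta\le\beta^{-1}\bar h\xi^{k/b}$ in \eqref{fowler} gives
\[
 \frac{m-1}k(X^k)'\ge\xi^{k/b}\Bigl[\Bigl(1-\frac1\beta\Bigr)\bar h\,\frac Xr-\frac{\bar h'}\beta\Bigr].
\]
The last term is integrable, while $\int^\infty X\,dr/r=\infty$ because $U\to0$. Hence $X\to\infty$, which is impossible. So $\mathcal P\ge0$, and
\[
 \frac{rf(U)}{\psi^\tau}=\frac{h\xi^{k/b}}{X^\tau}\le\frac{\beta\Theta}{X^\tau}\le(m-1)\beta\kappa=n+\frac q\tau .
\]

\step{Identification of the solution.} Theorem \ref{master} now gives $M=\mathbb R^n$ and $u=U(|x-x_0|)$ with $U$ bounded. For this profile $\mathcal P(0^+)=0$, so $\mathcal P\equiv0$. Thus $h=\bar h$ equals a constant $h_0$ on the range of $u$, and $h_0\xi^{k/b}=\beta\Theta$. The first equation in \eqref{fowler} becomes $rX'=X(\kappa-X)/b$. Hence, for some $\lambda>0$,
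\[
 X=\frac{\kappa(\lambda r)^\gamma}{1+(\lambda r)^\gamma},\qquad U=U(0)\bigl(1+(\lambda r)^\gamma\bigr)^{-b}.
\]
Comparing leading terms at $r=0$ in $h_0\xi^{k/b}=\beta\Theta$ gives $h_0U(0)^{k/b}=(C_{n,m,q}\lambda)^k$. This is \eqref{bubble}.
\end{proof}

\subsection{The sharp criterion}

\begin{proof}[Proof of Theorem \ref{sharp}]
\step{Sufficiency.} Assume (i). Going to the left along a profile, $\mu$ decreases, and by (i) it cannot tend to zero at a positive radius. So every profile extends to $(0,\infty)$. For $t\in[r/2,r]$, Lemma \ref{basic} gives $U(r)\le U(t)\le2^\kappa U(r)$. Thus $f(U(t))\ge\theta^{\kappa+1}f(U(r))$ by \eqref{D}. Integrating the first equality in \eqref{mass} over $[r/2,r]$ yields
\[
 \psi(r)^\tau\ge c(n,m,q)\,\theta^{\kappa+1}rf(U(r)).
\]
This is \eqref{K}, and (ii) follows from Theorem \ref{master}.

\step{Necessity: two crossing solutions.} Let $U_0$ be a profile with $r_0>0$ and $U_0'(r_0^+)=0$, and put $a=U_0(r_0^+)$. Let $U_1$ be a regular solution with $U_1(0)=a+\delta^2$. Integrating \eqref{mass} near the two initial points gives, as $\delta\to0$,
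\[
 \Psi_0(a-\delta)^k\sim\frac{kf(a)\delta}{m-1},\qquad \Psi_1(a-\delta)^k\sim\frac{kf(a)\delta}{m-1+(n-1)\tau}.
\]
On the other hand, $\Psi_1(a)>0=\Psi_0(a)$. For small $\delta$, there is therefore a level $s_1\in(a-\delta,a)$ with $\Psi_0(s_1)=\Psi_1(s_1)$. At this level
\[
 t_1:=U_1^{-1}(s_1)<r_0<U_0^{-1}(s_1)=:t_1+l_1 .
\]
By \eqref{system}, the graphs of the two energies cross transversally at $s_1$.

\step{Necessity: construction of the metric.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $(t,l)$ near $(t_1,l_1)$, put
\[
 \varrho(r)=r+l\,\chi\bigl((r-t)/\varepsilon\bigr).
\]
Define $\phi$ by $\phi'/\phi=1/\varrho$ and $\phi(r)=r$ near $0$. Then $\phi''/\phi=(1-\varrho')/\varrho^2$ is nonpositive and not identically zero, and $0<\phi'\le1$. So $dr^2+\phi(r)^2g_{\mathbb S^{n-1}}$ is a smooth, complete, nonflat metric with nonnegative sectional curvature.

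For this metric, the radial form of \eqref{eq} is \eqref{R} with $(n-1)/\varrho(r)$ in place of $(n-1)/r$. Take the solution equal to $U_1$ on $[0,t]$. Let $\Gamma_\varepsilon(t,l)$ be the value of $(e,\varrho)$ when this solution reaches a fixed level $s_2\in(0,s_1)$. As $\varepsilon\to0$, $\Gamma_\varepsilon$ converges uniformly to the continuous map $\Gamma_0$ obtained when $\varrho$ jumps by $l$ at $r=t$.

The point $\Gamma_0(t_1,l_1)$ is the value of $(e,r)$ for $U_0$ at the level $s_2$. Moreover, $\Gamma_0$ is injective near $(t_1,l_1)$. Indeed, by transversality, the energy of a solution of \eqref{system} close to $U_0$ meets that of $U_1$ at exactly one level near $s_1$, and this level determines $t$ and $l$. So $\Gamma_0$ has nonzero local degree. For small $\varepsilon$, there is therefore $(t,l)$ with $\Gamma_\varepsilon(t,l)=\Gamma_0(t_1,l_1)$.

Below the level $s_2$, the corresponding solution equals $U_0(r+l)$. It is thus positive for all $r$. It defines a bounded nonconstant $C^1$ solution of \eqref{eq}, since near the pole $|Du|^q$ is comparable to $r^{q/\tau}$ and $q/\tau>-1$. Hence (ii) fails.
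\end{proof}

\end{document}
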